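\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{thmA}{Theorem 4.1}
\newtheorem*{thmB}{Theorem 4.5}
\newtheorem*{thmC}{Theorem 4.9}
\newtheorem*{corA}{Corollary 4.10}
\newtheorem*{corB}{Corollary 4.12}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\ext}{{\textstyle\bigwedge^3}}

\begin{document}
\title{Milnor's invariants of derivatives of algebraically slice knots}
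\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A derivative of an algebraically slice knot is a link on a Seifert surface that represents a basis of a metabolizer. For every genus and every metabolizer, we determine which triple linking numbers occur for derivatives on a fixed surface. In genus three this answers a question of Park. When the surface may vary, we show that the Park--Powell invariant is the only obstruction to finding a derivative with vanishing triple linking numbers. More generally, for every $k$ we characterize the knots having a derivative whose Milnor invariants of length at most $k$ vanish. As corollaries, every topologically homotopy ribbon or doubly slice knot has such a derivative for every $k$, and every length is the first obstructed length for some knot.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be an oriented knot, and let $F$ be a Seifert surface of genus $g$ with Seifert form $\beta(x,y)=\lk(x,y^+)$. A \emph{metabolizer} is a rank $g$ summand $H\subset H_1(F)$ on which $\beta$ is zero, and $K$ is \emph{algebraically slice} when there is one. A \emph{derivative} of $K$ associated with $H$ is an ordered oriented link $L=L_1\cup\dots\cup L_g$ in $F$ whose components represent a basis $b_1,\dots,b_g$ of $H$. A knot with a slice derivative is slice, so one would like to know how the concordance invariants of $L$ depend on the choice of curves and of surface. This paper treats Milnor's invariants.

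Extend the $b_i$ to a symplectic basis $\{a_i,b_i\}$ and put $B_{ij}=\beta(a_i,b_j)$. For $g=3$, let $n=\det(B-\Id)-\det B$. Park \cite[Theorem 4.3]{Par16} constructed derivatives whose triple linking numbers differ by any given multiple of $n$, and asked whether these are the only differences. Park and Powell \cite[Theorem B]{PP22} proved that they are when $B=\diag(p_1,p_2,p_3)$ and each $p_i(p_i-1)$ is nonzero and prime to $n$. We answer the question for every Seifert matrix and in every genus.

Let $e_1,\dots,e_g$ be the basis of $H^*=\Hom(H,\Z)$ dual to the $b_i$. Define $s\colon H^*\to H^*$ by $s(e_i)=\sum_jB_{ij}e_j$, and put
\[
\mu_3(L)=\sum_{i<j<l}\bar\mu_L(ijl)\,e_i\wedge e_j\wedge e_l\in\ext H^*.
\]

\begin{thmA}
As $L'$ ranges over the derivatives on $F$ associated with $H$, the set of values of $\mu_3(L')$ is exactly
\[
\mu_3(L)+\operatorname{image}\bigl(\ext s-\ext(s-1)\bigr).
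\]
Every value is attained by a derivative with $[L_i']=[L_i]$ for all $i$.
\end{thmA}

For $g=3$ the image is $n\Z$. The same operator appears in work of Davis, Martin, Otto and Park \cite{DMOP19}, where derivatives are modified by changing the knot through a homology concordance. Here the knot and the surface stay fixed.

Next we let the surface vary. A metabolizer represents a lagrangian $P$ of the rational Blanchfield form. Let $Q$ be the image of the integral Alexander module in the quotient by $P$. Park and Powell \cite{PP22} defined an invariant $\psi(K,P)\in H_3(\Z\ltimes Q)$ and used it to obstruct the existence of derivatives with vanishing triple linking numbers. We prove the converse.

\begin{thmB}
Let $H$ represent $P$. An element of $\ext H^*$ equals $\mu_3(L')$ for a derivative $L'$ on a stabilization of $F$, associated with the stabilized metabolizer, if and only if it maps to $\psi(K,P)$. In particular, $K$ has a derivative representing $P$ with vanishing triple linking numbers, on some Seifert surface, if and only if $\psi(K,P)=0$.
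\end{thmB}

Stabilization can be necessary (Remark \ref{rem:three}). The criterion extends to all lengths. Let $\pi$ be the fundamental group of the zero surgery on $K$. Roughly, a \emph{lift of $P$ of order $k$} is a quotient of $[\pi,\pi]$, invariant under $\pi$, which is free nilpotent of class $k-1$ on $Q$ and in which a capped Seifert surface is null-homologous; see Definition \ref{def:lift}. This is a nilpotent analogue of the handlebody condition of Casson and Gordon for fibered ribbon knots \cite{CG83}.

\begin{thmC}
Let $k\ge3$. The knot $K$ has a derivative representing $P$ whose Milnor invariants of length at most $k$ vanish if and only if $P$ has a lift of order $k$.
\end{thmC}

Following \cite{PP22}, call $K$ \emph{$\Z[\Z]$-homology ribbon} if it has a locally flat slice disk such that the Alexander module of $K$ maps onto that of the disk exterior. Homotopy ribbon knots and doubly slice knots have this property.

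\begin{corA}
Suppose that $K$ is $\Z[\Z]$-homology ribbon, or that $K$ is algebraically slice and its Alexander polynomial has degree at most two. Then for every $k$, $K$ has a derivative whose Milnor invariants of length at most $k$ vanish.
\end{corA}

For knots that are smoothly handle-ribbon in a homotopy ball, Miller and Zupan \cite{MZ20} obtain more, namely an R-link derivative. The corollary also covers knots that are not topologically slice, and topologically slice knots that are not smoothly slice. Our last result extends to every length the examples with $k=3$ in \cite[Theorem C]{PP22}.

\begin{corB}
For every $k\ge3$ there is a knot which has a derivative with vanishing Milnor invariants of length less than $k$, but all of whose derivatives, on all Seifert surfaces, have a nonzero Milnor invariant of length at most $k$.
\end{corB}

\section{Preliminaries}

\subsection{Seifert matrix and Alexander module}\label{sec:seifert}

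Let $X$ be the exterior of $F$, and write $y^\pm\subset\partial X$ for the two push-offs of a curve $y\subset F$. We normalize the intersection form by $x\cdot y=\beta(x,y)-\beta(y,x)$. Let $L$ be a derivative associated with $H$. Since $F\setminus L$ is connected and planar, $\pi_1F$ has a standard free basis $a_1,b_1,\dots,a_g,b_g$ in which $b_i$ is freely homotopic to $L_i$, $a_i\cdot b_i=1$, and $\prod[a_i,b_i]$ is the boundary loop. We use the same letters for the homology classes.

Define $p\colon H_1(F)\to H^*$ and $q\colon H_1(X)\to H^*$ by $p(y)(x)=y\cdot x$ and $q(z)(x)=\lk(z,x)$. Both are onto, $\ker p=H$, and $p(a_i)=e_i$. Since $q(y^-)(x)=\beta(y,x)$ and $q(y^+)(x)=\beta(x,y)$, we have
\begin{equation}\label{eq:s}
q(y^-)=s\,p(y),\qquad q(y^+)=(s-1)\,p(y).
\end{equation}
In particular $s$ depends only on $F$ and $H$. Its transpose $s^*\colon H\to H$ satisfies $y\cdot s^*x=\beta(y,x)$, and
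\begin{equation}\label{eq:null}
(s^*x)^-=((s^*-1)x)^+\ \text{ in }H_1(X),\qquad x\in H.
\end{equation}
Indeed, the difference of the two sides links any $y\in H_1(F)$ a total of
\[
\beta(s^*x,y)-\beta(y,s^*x)+\beta(y,x)=s^*x\cdot y+y\cdot s^*x=0
\]
times, and Alexander duality applies.

Let $M_L$ be the zero surgery on $L$. The framing is the surface framing, so the surgery turns $F\times[-1,1]$ into a handlebody in which the $2g$ curves $L_i^\pm$ bound a complete system of disks. Hence
\begin{equation}\label{eq:ML}
\pi_1M_L=\pi_1X/\langle\!\langle L_i^\pm\rangle\!\rangle,
\end{equation}
and $q$ induces an isomorphism $H_1(M_L)\cong H^*$.

Let $\widetilde M$ be the infinite cyclic cover of the zero surgery $M_K$, and let $\cA=H_1(\widetilde M)$ be the Alexander module. Fix a lift of $F$, and the lift of $X$ on its negative side. Choose the deck generator $t$ so that $y^+=ty^-$. These relations present $\cA$ as a quotient of $\Z[t^{\pm1}]\otimes H_1(X)$.

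Identify $H_1(F)$ with $H_1(X)$ by $y\mapsto y^--y^+$, so that $p$ corresponds to $q$. Then $y\mapsto y^-$ is an endomorphism of $H_1(F)$ which preserves $H$ and induces $s$ on $H_1(F)/H=H^*$. We call it $s$ as well. The relations become $ts=s-1$, that is, $(1-t)s=1$. Therefore
\[
\cA=H_1(F)\otimes_{\Z[s]}R,\qquad R=\Z[s,s^{-1},(s-1)^{-1}],\qquad t=(s-1)/s.
\]

A \emph{lagrangian} is a submodule $P\subset\cA\otimes\Q$ equal to its own annihilator under the Blanchfield form. Each metabolizer $H$ spans a lagrangian, and we say that $H$ and its derivatives \emph{represent} it. Every lagrangian is represented by some metabolizer \cite[\S5, Lemma 5.5]{CHL10}. Let $Q$ be the image of $\cA$ in $(\cA\otimes\Q)/P$. Localization is exact and preserves $\Z$-torsion-freeness, so
\[
Q=H^*\otimes_{\Z[s]}R.
\]
Write $\iota\colon H^*\to Q$ for the localization map. The chosen lifts of $X$ and $F$ induce $\iota q\colon H_1(X)\to Q$ and $\iota sp\colon H_1(F)\to Q$.

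\subsection{Milnor's invariants}

The lower central series of a group $G$ is written $G=G_1\supset G_2\supset\cdots$. For a torsion-free abelian group $V$, let $\cL_k(V)\subset V^{\otimes k}$ be the degree $k$ part of the free Lie ring on $V$, and put
\[
D_k(V)=\ker\bigl(V\otimes\cL_{k-1}(V)\xrightarrow{[\ ,\ ]}\cL_k(V)\bigr).
\]
Thus our index is the length. There is a natural isomorphism $D_3(V)=\ext V$. These functors commute with direct limits. We write $f_*$ for the maps that a homomorphism $f$ induces on them. Likewise, a homomorphism $f\colon V\to G/G_2$ induces $f_*\colon\cL_k(V)\to G_k/G_{k+1}$. If $V$ is a $\Z[s]$-module, we set
\[
\theta=s_*-(s-1)_*\colon D_k(V)\to D_k(V).
\]
On $D_k(Q)$ the map $s_*$ is invertible and $\theta=(1-t_*)s_*$.

Let $\pi(L)=\pi_1(S^3\setminus L)$ and $k\ge3$. The Milnor invariants of $L$ of length less than $k$ vanish exactly when the longitudes $\lambda_i$ lie in $\pi(L)_{k-1}$. In that case $\pi(L)/\pi(L)_k$ is free nilpotent on the meridians, and the invariants of length $k$ are the coordinates of
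\[
\mu_k(L)=\sum_ie_i\otimes[\lambda_i]\in D_k(H^*);
\]
see \cite{Mil57,Orr89}. For $k=3$ this is the element of the introduction. For any abelian group $Z$ we identify $H^*\otimes Z$ with $\Hom(H,Z)$, so that $s\otimes1$ is precomposition with $s^*$.

\begin{lemma}\label{lem:free}
If $V=H_1(G)$ is torsion-free and $H_2(G;\Q)=0$, then $\cL_k(V)\to G_k/G_{k+1}$ is an isomorphism for all $k$.
\end{lemma}

\begin{proof}
The map is onto. Choose a homomorphism from a free group to $G$ which is an isomorphism on rational first homology. By Stallings' theorem \cite[Theorem 7.3]{Sta65}, it is an isomorphism on the rationalized lower central quotients. So our map is rationally injective, and its domain is torsion-free.
\end{proof}

\subsection{Trees and Johnson homomorphisms}

A \emph{tree} is a planar unitrivalent tree whose leaves $\ell$ have labels $v_\ell\in V$. If $T$ has $k$ leaves, then rooting it at $\ell$ gives a bracket $T_\ell\in\cL_{k-1}(V)$, and
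\[
\eta(T)=\sum_\ell v_\ell\otimes T_\ell\in D_k(V).
\]
For brackets $u,w$, viewed as rooted trees, let $u\odot w$ be the tree obtained by joining their roots, and put
\[
\eta(u,w)=\sum_{\ell\text{ a leaf of }u}v_\ell\otimes(u\odot w)_\ell .
\]

\begin{proposition}[{Levine \cite[\S2]{Lev06}}]\label{prop:levine}
If $V$ is free of finite rank, then $D_k(V)$ is generated by the $\eta(T)$ and, when $k=2m$, the elements $\eta(u,u)$ with $u$ a bracket of length $m$.
\end{proposition}

Let $\mathcal J_k$ be the group of mapping classes of $F$, fixing the boundary, that act trivially on $\pi_1F/(\pi_1F)_{k-1}$. For $h\in\mathcal J_k$, the map $x\mapsto h(x)x^{-1}$ defines the Johnson invariant $J_k(h)\in D_k(H_1(F))$. Here $y\in H_1(F)$ is identified with the functional $x\mapsto y\cdot x$.

\begin{proposition}[\cite{Joh80,Mor93,GL05}]\label{prop:johnson}
The homomorphism $J_3$ maps onto $\ext H_1(F)$. If $J_k(h)=\eta(T)$ and $J_l(h')=\eta(T')$, then $[h,h']\in\mathcal J_{k+l-2}$ and
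\[
J_{k+l-2}([h,h'])=\pm\sum_{\ell,\ell'}(v_\ell\cdot v_{\ell'})\,\eta(T\cup_{\ell,\ell'}T'),
\]
where $T\cup_{\ell,\ell'}T'$ is obtained by gluing the leaf $\ell$ of $T$ to the leaf $\ell'$ of $T'$.
\end{proposition}

\subsection{Stabilization}

The following is the usual elementary enlargement of a Seifert matrix, with a derivative carried along.

\begin{lemma}\label{lem:tube}
Let $v\in H^*$ and $\epsilon\in\{0,1\}$. One can add a tube to $F$ so that its belt circle $L_0$ forms, together with $L$, a derivative on the new surface. This derivative is the split union of $L$ with an unknot, and it represents $P$. The new dual metabolizer is $H^*\oplus\Z e_0$. The new maps $s$ and $\iota$ extend the old ones, and $(s-\epsilon)e_0=v$.
\end{lemma}

\begin{proof}
Take an arc in the complement of $F$ with both ends in a small disk of $F\setminus L$. Let it meet $F$ from the negative side if $\epsilon=0$, and from the positive side if $\epsilon=1$. Since $q$ is onto, we may arrange that the arc closes up in the disk to a loop with linking numbers $v(b_i)$ with the $L_i$. Tube along the arc. Let $a_0$ be this loop pushed onto the tube, and orient $b_0=[L_0]$ so that $a_0\cdot b_0=1$.

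The circle $L_0$ bounds a disk whose interior misses the new surface. So it is a split unknot with zero framing, it is trivial in $\cA$, and it does not link $H_1(F)$. This shows that we have a derivative representing $P$, and that the new $s$ extends the old one. The push-off of $L_0$ into the tube does not link $a_0$, which gives $\beta(a_0,b_0)=\epsilon$. Together with $\beta(a_0,b_i)=v(b_i)$, this gives $se_0=v+\epsilon e_0$.

Lift the new surface so that it agrees with the old lift away from the tube. Then the two maps $\iota sp$ agree on $H_1(F)$. Since $s$ is invertible on $Q$, the new $\iota$ extends the old one.
\end{proof}

A \emph{stabilization} of $(F,L)$ is the result of finitely many such moves. It preserves the vanishing of Milnor invariants, and it carries $\mu_k(L)$ along the inclusion of dual metabolizers.

\section{The effect of changing the derivative on Milnor's invariants}

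In this section $k\ge3$. Let $\Pi=\pi_1F/\langle\!\langle L\rangle\!\rangle$. This group is free on $a_1,\dots,a_g$, and $p$ identifies its abelianization with $H^*$. A derivative $L'\subset F$ associated with $H$ is \emph{$k$-close} to $L$ if its components lie in $\Pi_{k-1}$. Every derivative on $F$ associated with $H$ is $3$-close to $L$. If $L'$ is $k$-close to $L$, let
\[
\tau_k(L,L')\colon H\to\Pi_{k-1}/\Pi_k=\cL_{k-1}(H^*)
\]
send $[L_i']$ to the class of $L_i'$. This is Levine's Lagrangian version of the Johnson homomorphism \cite{Lev01}. It lies in $D_k(H^*)$, because the boundary loop $\prod[a_i',b_i']$, written in a basis adapted to $L'$, is trivial in $\Pi$.

Suppose that $\rho\colon\pi_1F\to G$ sends the components of $L$ into $G_{k-1}$. On first homology it then has the form $fp$ with $f\colon H^*\to G/G_2$. Let $\delta_\rho(L)\colon H\to G_{k-1}/G_k$ send $b_i$ to the class of $\rho(b_i)$.

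\begin{lemma}\label{lem:delta}
If $L'$ is $k$-close to $L$, then $\rho$ sends the components of $L'$ into $G_{k-1}$, and
\[
\delta_\rho(L')=\delta_\rho(L)+(1\otimes f_*)\tau_k(L,L').
\]
\end{lemma}

\begin{proof}
Write a based copy of $L_i'$ as $wr$, where $w$ is a word in the $a_j$ and $r$ is a product of conjugates of the $b_j^{\pm1}$. By hypothesis $w\in\Pi_{k-1}$, and $\rho(w)$ has class $f_*\tau_k(L,L')([L_i'])$. Since $w$ is null-homologous, $[r]=[L_i']$. Conjugation is trivial on $G_{k-1}/G_k$, so $\rho(r)$ has class $\delta_\rho(L)([L_i'])$.
\end{proof}

The next lemma computes $\mu_k(L)$ from a representation of $\pi_1X$, which need not extend over the link exterior.

\begin{lemma}\label{lem:long}
Suppose that the Milnor invariants of $L$ of length less than $k$ vanish. Let $G$ be a group with $G_k=1$, and let $\rho\colon\pi_1X\to G$ send every $L_i^\pm$ into $G_{k-1}$. Write the map induced on first homology as $fq$, and define $\delta^\pm\colon H\to G_{k-1}$ by $\delta^\pm(b_i)=\rho(L_i^\pm)$. Then
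\[
(1\otimes f_*)\mu_k(L)=(s\otimes1)\delta^--((s-1)\otimes1)\delta^+.
\]
\end{lemma}

\begin{proof}
The subgroup $Z=G_{k-1}$ is central. By \eqref{eq:ML}, the reduction of $\rho$ modulo $Z$ factors through $\pi_1M_L$, so it extends to $\pi(L)\to G/Z$. As $\pi(L)/\pi(L)_k$ is free nilpotent, this extension lifts to $\rho_0\colon\pi(L)\to G$. The curves $L_i^\pm$ are longitudes of $L_i$, so $\rho_0(L_i^\pm)=f_*\mu_k(L)(b_i)$.

On $\pi_1X$, the maps $\rho$ and $\rho_0$ differ by a homomorphism $\chi\colon H_1(X)\to Z$. For $x\in H$ we have
\[
\chi(x^\pm)=\delta^\pm(x)-f_*\mu_k(L)(x).
\]
Applying $\chi$ to \eqref{eq:null} gives $\delta^-(s^*x)-\delta^+((s^*-1)x)=f_*\mu_k(L)(x)$.
\end{proof}

\begin{proposition}\label{prop:var}
Suppose that the Milnor invariants of $L$ of length less than $k$ vanish, and that $L'$ is $k$-close to $L$. Then the invariants of $L'$ of length less than $k$ vanish, and
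\[
\mu_k(L')=\mu_k(L)+\theta\,\tau_k(L,L').
\]
\end{proposition}

\begin{proof}
Let $G=\pi(L)/\pi(L)_k$ and let $\rho\colon\pi_1X\to G$ be induced by inclusion. Then $f$ is the identity of $H^*$, and $\delta^\pm(L)=\mu_k(L)$. Put $\tau=\tau_k(L,L')$. Apply Lemma \ref{lem:delta} to the composites of $\rho$ with the two push-offs. By \eqref{eq:s}, the push-offs of $L'$ map into $G_{k-1}$, with
\[
\delta^-(L')=\mu_k(L)+(1\otimes s_*)\tau,\qquad
\delta^+(L')=\mu_k(L)+(1\otimes(s-1)_*)\tau .
\]

By \eqref{eq:ML} we obtain a map $\pi(L')\to\pi_1M_{L'}\to G/G_{k-1}$ which is an isomorphism on first homology. The group $\pi(L')/\pi(L')_{k-1}$ is generated by $g$ meridians, and these map to a free basis of the free nilpotent group $G/G_{k-1}$. Hence $\pi(L')/\pi(L')_{k-1}\cong G/G_{k-1}$. The longitudes of $L'$ die in $\pi_1M_{L'}$, so they lie in $\pi(L')_{k-1}$.

We can now apply Lemma \ref{lem:long} to $L'$. Substituting the two values above gives the formula.
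\end{proof}

It remains to realize the elements $\tau$. The construction uses familiar tools: brackets of tripods as in \cite{GL05,FR26}, and the leading term of a Dehn twist, for which compare \cite{KK14}.

\begin{lemma}\label{lem:real}
Let $\tau\in D_k(H^*)$. After $k$ stabilizations there is a derivative $L'$ which is $k$-close to $L$, with $[L_i']=[L_i]$ for all $i$ and $\tau_k(L,L')=\tau$. If $k=3$, no stabilization is needed.
\end{lemma}

\begin{proof}
Call $\tau$ \emph{realized} if $\tau=\tau_k(L,hL)$ for a mapping class $h$ that fixes $H$ pointwise. Such an $h$ also acts trivially on $H^*$. If $h,h'$ realize $\tau,\tau'$, then Lemma \ref{lem:delta}, applied to the projection $\pi_1F\to\Pi$ and the pair $(hL,hh'L)$, gives
\[
\tau_k(L,hh'L)=\tau_k(L,hL)+\tau_k(hL,hh'L)=\tau+\tau'.
\]
So sums of realized elements are realized. If $h\in\mathcal J_k$, then $h(b_i)$ and $h(b_i)b_i^{-1}$ agree in $\Pi$, and so $h$ realizes $p_*J_k(h)$. The case $k=3$ now follows from the surjectivity of $J_3$.

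In general, number the new handles $g+1,\dots,g+k$, and let $V$ be the span of $e_1,\dots,e_g$. From now on $L$, $H$ and $\Pi$ refer to the stabilized surface. It suffices to realize the generators of $D_k(V)$ in Proposition \ref{prop:levine}, with both signs.

Let $T$ be a tree with $k$ leaves, and lift its labels to the span of $a_1,\dots,a_g$. Cut its $k-3$ inner edges, and label the two ends of the $r$th cut by $a_{g+r}$ and $b_{g+r}$. Each resulting tripod is $J_3$ of a mapping class. Order the tripods so that each is adjacent to the union of the earlier ones, and take the iterated commutator of these mapping classes. At each stage exactly one pair of labels has nonzero intersection number. By Proposition \ref{prop:johnson}, the commutator and its inverse realize $\pm\eta(T)$.

Now let $k=2m$, and let $u$ be a bracket of length $m$ in $V$. Label its root by $e_{g+1}$. The previous construction, using the handles after the $(g+1)$st, realizes this tree with $m+1$ leaves by some $h$. The simple closed curve $c=h(L_{g+1})$ then lies in $\Pi_m$ and has class $u$. Its homology class lies in $H$, so the Dehn twist about $c$ fixes $H$ pointwise. We claim that this twist and its inverse realize $\pm\eta(u,u)$.

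The word of a loop in $\Pi$ is read from its crossings with $L$. Write $c=y_1\cdots y_r$ in this way, with $y_\nu=a_{i_\nu}^{\epsilon_\nu}$. Put $w_\nu=y_1\cdots y_{\nu-1}$ if $\epsilon_\nu=1$, and $w_\nu=y_1\cdots y_\nu$ if $\epsilon_\nu=-1$. Take a parallel copy of $L_i$ on the side from which $a_i$ arrives. It misses $L$, and the twist inserts a copy of $c$ at each of its crossings with $c$. So the twisted curve reads as the product, in some order, of the elements $(w_\nu^{-1}cw_\nu)^{\pm\epsilon_\nu}$ with $i_\nu=i$. The sign $\pm$ is the direction of the twist. In the abelian group $\Pi_m/\Pi_{2m}$, a right $\Z\Pi$-module under conjugation, this product is
\[
\pm\,c\cdot\sum_{i_\nu=i}\epsilon_\nu w_\nu=\pm\,c\cdot\frac{\partial c}{\partial a_i}.
\]
Write $u=\sum_i(\partial_iu)e_i$ in the tensor algebra. The Fox derivative $\partial c/\partial a_i$ lies in the $(m-1)$st power of the augmentation ideal, with leading term $\partial_iu$. Therefore the twisted curve lies in $\Pi_{2m-1}$ and has class $\pm\,u*\partial_iu$, where $w*(v_1\cdots v_j)=[\cdots[w,v_1],\dots,v_j]$.

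Finally, $\sum_ie_i\otimes(w*\partial_iu)=\eta(u,w)$ for all brackets $u,w$. This is clear when $u$ has length one. For $u=[u_1,u_2]$ it follows by induction from
\begin{align*}
w*\partial_iu&=[u_2,w]*\partial_iu_1+[w,u_1]*\partial_iu_2,\\
\eta(u,w)&=\eta(u_1,[u_2,w])+\eta(u_2,[w,u_1]).
\end{align*}
Taking $w=u$ proves the claim.
\end{proof}

\section{Main theorems and applications}

\subsection{A fixed Seifert surface}

\begin{theorem}\label{thm:fixed}
As $L'$ ranges over the derivatives on $F$ associated with $H$, the set of values of $\mu_3(L')$ is exactly
\[
\mu_3(L)+\operatorname{image}\bigl(\ext s-\ext(s-1)\bigr).
\]
Every value is attained by a derivative with $[L_i']=[L_i]$ for all $i$.
\end{theorem}

\begin{proof}
Derivatives have zero linking numbers, and every $L'$ is $3$-close to $L$. So Proposition \ref{prop:var} shows that $\mu_3(L')$ lies in the stated coset. By Lemma \ref{lem:real}, every element of the coset occurs with $[L_i']=[L_i]$.
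\end{proof}

In coordinates, the changes in the triple linking numbers are the integer combinations of the rows of the matrix $\bigl(\det B_{I,J}-\det(B-\Id)_{I,J}\bigr)$ of differences of $3\times3$ minors.

For $g=3$, let $S_{K,H}$ be the set of differences $\bar\mu_L(123)-\bar\mu_{L'}(123)$, where $L,L'\subset F$ are derivatives associated with $H$ that give $H$ the same orientation. This is the convention of \cite{PP22}.

\begin{corollary}\label{cor:three}
If $g=3$, then $S_{K,H}=n\Z$, where $n=\det(B-\Id)-\det B$. If the orientations are allowed to differ, as in \cite{Par16}, the set of differences is $n\Z\cup(\pm2\bar\mu_L(123)+n\Z)$.
\end{corollary}

\begin{proof}
On $\ext H^*\cong\Z$ the map $\theta$ is multiplication by $-n$. Reversing the orientation of $H$ changes the sign of the identification with $\Z$.
\end{proof}

\subsection{All Seifert surfaces}

We first show that stabilization removes the difference between $H^*$ and its localization $Q$.

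\begin{lemma}\label{lem:alg}
Let $k\ge3$.
\begin{enumerate}
\item[(a)] Given $\zeta\in D_k(Q)$, after a stabilization there is $\tau\in D_k(H^*)$ with $\iota_*\tau=\zeta$.
\item[(b)] Given $\xi\in D_k(H^*)$ with $\iota_*\xi=0$, after a stabilization there is $\tau\in D_k(H^*)$ with $\iota_*\tau=0$ and $\theta\tau=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:tube} to every element of a basis of $H^*$, with both values of $\epsilon$, and repeat indefinitely. Let $V$ be the union of the dual metabolizers. Since $D_k$ commutes with direct limits, it suffices to find $\tau$ in $D_k(V)$.

Both $s$ and $s-1$ are surjective on $V$, so the localization map $\iota\colon V\to Q$ is onto. Its kernel is $T_0\oplus T_1$, where $T_\epsilon=\bigcup_m\ker(s-\epsilon)^m$. Every finitely generated subgroup of $Q$ is free and so lifts to $V$. This proves (a).

For (b), let $N$ be the kernel of $\iota_*$ on $D_k(V)$, and let $f\colon H^*\to V$ be the inclusion. There is a finitely generated subgroup $Q_0\subset Q$ containing $\iota(H^*)$ such that $\xi$ dies in $D_k(Q_0)$. Lifting $Q_0$ to $V$ gives a homomorphism of abelian groups $f'\colon H^*\to V$ with $\iota f'=\iota f$ and $f'_*\xi=0$. We must show that $f_*\xi-f'_*\xi\in\theta N$.

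The difference $f'-f$ takes values in $T_0\oplus T_1$. Changing $f$ to $f'$ in two steps, we see that it is enough to prove $f_*\xi-f'_*\xi\in\theta N$ for any two homomorphisms $f,f'\colon H^*\to V$ whose difference takes values in a single $T_\epsilon$.

Suppose that $(s-1)^m(f'-f)=0$. Choose a homomorphism $h\colon H^*\to V$ with $s^mh=f$. Since $s$ is invertible on $T_1$, we may put $h'=h+s^{-m}(f'-f)$. Then
\[
s^mh'=f',\qquad (s-1)^mh'=(s-1)^mh,\qquad \iota h'=\iota h.
\]
So $\omega=h_*\xi-h'_*\xi$ lies in $N$, and
\[
f_*\xi-f'_*\xi=\bigl(s_*^m-(s-1)_*^m\bigr)\omega.
\]
The operators $s_*$ and $(s-1)_*$ commute and preserve $N$, so the right side lies in $\theta N$. For $T_0$, exchange the roles of $s$ and $s-1$.
\end{proof}

\begin{proposition}\label{prop:stable}
Suppose that the Milnor invariants of $L$ of length less than $k$ vanish. Let $\nu\in D_k(H^*)$ have the same image as $\mu_k(L)$ in $D_k(Q)/(1-t_*)$. Then a stabilization of $F$ carries a derivative $L'$, associated with the stabilized metabolizer, whose invariants of length less than $k$ vanish and for which $\mu_k(L')=\nu$.
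\end{proposition}

\begin{proof}
We have $\iota_*(\nu-\mu_k(L))\in(1-t_*)D_k(Q)=\theta D_k(Q)$. By Lemma \ref{lem:alg}(a), after stabilizing there is $\tau_1$ such that $\nu-\mu_k(L)-\theta\tau_1$ is killed by $\iota_*$. By Lemma \ref{lem:alg}(b), after stabilizing again this element equals $\theta\tau_2$ for some $\tau_2$. Realize $\tau_1+\tau_2$ by Lemma \ref{lem:real} and apply Proposition \ref{prop:var}.
\end{proof}

The invariant $\psi(K,P)$ of \cite{PP22} is the image of the fundamental class of $M_K$ under the map induced by $\pi_1M_K\to\Z\ltimes\cA\to\Z\ltimes Q$. Since $Q$ is torsion-free, $H_3(Q)=\ext Q$. The Wang sequence therefore gives an injection
\begin{equation}\label{eq:wang}
\ext Q/(1-t_*)\hookrightarrow H_3(\Z\ltimes Q).
\end{equation}
We map $\ext H^*$ to $H_3(\Z\ltimes Q)$ by $\iota_*$ followed by \eqref{eq:wang}, with the sign fixed in the proof below.

\begin{theorem}\label{thm:psi}
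Let $H$ represent $P$. An element of $\ext H^*$ equals $\mu_3(L')$ for a derivative $L'$ on a stabilization of $F$, associated with the stabilized metabolizer, if and only if it maps to $\psi(K,P)$. In particular, $K$ has a derivative representing $P$ with vanishing triple linking numbers, on some Seifert surface, if and only if $\psi(K,P)=0$.
\end{theorem}

\begin{proof}
We first check that $\mu_3(L)$ maps to $\psi(K,P)$ for every derivative $L$ representing $P$. This relation underlies the obstruction of \cite{PP22}, and we include the short argument.

The components of $L$ die in $\Z\ltimes Q$, so the trace of zero surgery on $L\subset M_K$ is a bordism over this group. The surgery compresses $F$ to a disk, so the other end of the trace is $M_L\#(S^1\times S^2)$. The map on $\pi_1M_L$ is induced by $\iota q$, and the summand $S^1\times S^2$ contributes nothing to the third homology of a group. Thus $\psi(K,P)$ is the image of the class of $M_L$ in $H_3(H^*)=\ext H^*$. The coordinates of this class are the triple intersection numbers of capped Seifert surfaces for the $L_i$. These are the triple linking numbers \cite{Coc90}, up to a universal sign which we absorb into \eqref{eq:wang}.

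This proves necessity in both statements. Conversely, if $\nu$ maps to $\psi(K,P)$, then $\nu$ and $\mu_3(L)$ agree in $\ext Q/(1-t_*)$, because \eqref{eq:wang} is injective. Now apply Proposition \ref{prop:stable}. The second statement is the case $\nu=0$.
\end{proof}

\begin{remark}\label{rem:three}
For $g=3$, put $d=\det B$ and $d'=\det(B-\Id)$. Then $\ext Q/(1-t_*)=\Z[1/dd']/(n)$, and $d\equiv d'\pmod n$. So the triple linking number can be removed on $F$ exactly when $\bar\mu_L(123)\in n\Z$. It can be removed on some surface, keeping $P$, exactly when $d^m\bar\mu_L(123)\in n\Z$ for some $m\ge0$.

For example, $B=\diag(2,3,4)$ has $n=-18$ and $d=24$. Here $\bar\mu_L(123)$ modulo $18$ is an invariant of $F$ and the oriented metabolizer, and tying Borromean rings into the bands realizes every residue. Nevertheless $\psi(K,P)=0$ in all these cases. So $\psi$ alone cannot prove Corollary \ref{cor:three} for all $B$.
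\end{remark}

\subsection{Longer invariants}

Put $\pi=\pi_1M_K$ and $\pi'=[\pi,\pi]=\pi_1\widetilde M$. Let $\widehat F\subset\widetilde M$ be a lift of a capped Seifert surface. It generates $H_2(\widetilde M)\cong\Z$, so the following definition does not depend on $F$.

\begin{definition}\label{def:lift}
A \emph{lift of $P$ of order $k$} is a surjection $\phi\colon\pi'\to G$, with kernel normal in $\pi$, such that:
\begin{enumerate}
\item[(i)] $G_k=1$, and $G/G_2=Q$ as a quotient of $\cA$;
\item[(ii)] $\cL_j(Q)\to G_j/G_{j+1}$ is an isomorphism for $j<k$;
\item[(iii)] $\phi_*[\widehat F]=0$ in $H_2(G;\Q)$.
\end{enumerate}
\end{definition}

Fix such a lift, and let $3\le j\le k$. Call a derivative $L$ representing $P$ \emph{$j$-adapted} if its Milnor invariants of length less than $j$ vanish and $\phi$ sends its components, lifted to $\widehat F$, into $G_{j-1}$. Every derivative representing $P$ is $3$-adapted. For a $j$-adapted $L$, put
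\[
\delta=\sum_ie_i\otimes[\phi(L_i)]\in H^*\otimes\cL_{j-1}(Q),\qquad
\bar\delta(L)=(\iota s\otimes1)\delta\in Q\otimes\cL_{j-1}(Q).
\]
Stabilization preserves $j$-adaptedness and $\bar\delta$, since the new components are null-homotopic in $M_K$.

\begin{lemma}\label{lem:adapt}
Let $L$ be $j$-adapted.
\begin{enumerate}
\item[(a)] $\bar\delta(L)\in D_j(Q)$.
\item[(b)] $\iota_*\mu_j(L)=(1-t_*)\bar\delta(L)$.
\item[(c)] If $\mu_j(L)=0$ and $\bar\delta(L)=0$, then $\phi(L_i)\in G_j$ for all $i$.
\item[(d)] If $L'$ is $j$-close to $L$, then $L'$ is $j$-adapted and $\bar\delta(L')=\bar\delta(L)+s_*\iota_*\tau_j(L,L')$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We need $\sum_i[\iota se_i,\delta(b_i)]=0$ in $\cL_j(Q)$. For $j<k$, this is the relation $\prod[\phi(a_i),\phi(b_i)]=1$, read in $G_j/G_{j+1}=\cL_j(Q)$.

For $j=k$, map a free group $\Phi$ to $G$ so that its generators go to a basis of $Q\otimes\Q$. By (i) and (ii), $\Phi/\Phi_k\to G$ induces an isomorphism of Mal'cev completions. Pulling back the Mal'cev completion of $\Phi/\Phi_{k+1}$ gives a central extension of $G$ by $\cL_k(Q)\otimes\Q$. In this extension, the product of the commutators of lifts of $\phi(a_i)$ and $\phi(b_i)$ is the sum in question. Up to sign, it is also the value of the extension class on $\phi_*[\widehat F]$, which is zero by (iii). Since $\cL_k(Q)$ is torsion-free, (a) follows.

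(b) Apply Lemma \ref{lem:long} to the map $\pi_1X\to G/G_j$ induced by $\phi$. Here $f=\iota$ and $\delta^-=\delta$. Also $\delta^+=(1\otimes t_*)\delta$, because the lift of $L_i^+$ is the translate by $t$ of the lift of $L_i^-$. Thus
\begin{equation}\label{eq:key}
(1\otimes\iota_*)\mu_j(L)=(s\otimes1)\delta-((s-1)\otimes t_*)\delta.
\end{equation}
Now apply $\iota\otimes1$ and use $\iota(s-1)=t\iota s$.

(c) Since $\bar\delta(L)=0$, the element $\delta$ dies under localization in the first factor. So $s^m(s-1)^m\otimes1$ kills $\delta$ for some $m$. Since $\mu_j(L)=0$, iterating \eqref{eq:key} gives
\[
(s^m\otimes1)\delta=((s-1)^m\otimes t_*^m)\delta.
\]
Multiplying by $s^m\otimes1$ shows that $s^{2m}\otimes1$ kills $\delta$. Multiplying by $(s-1)^m\otimes t_*^{-m}$ shows that $(s-1)^{2m}\otimes1$ kills $\delta$. These two polynomials generate the unit ideal of $\Z[s]$, so $\delta=0$.

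(d) This follows from Proposition \ref{prop:var} and from Lemma \ref{lem:delta} with $f=\iota s$.
\end{proof}

\begin{theorem}\label{thm:all}
Let $k\ge3$. The knot $K$ has a derivative representing $P$ whose Milnor invariants of length at most $k$ vanish if and only if $P$ has a lift of order $k$.
\end{theorem}

\begin{proof}
Suppose that a lift is given. Starting from a $j$-adapted derivative $L$ with $3\le j\le k$, we construct one with $\mu_j=0$ whose components map into $G_j$. If $j<k$ the new derivative is $(j+1)$-adapted, so induction from $j=3$ gives the result.

By Lemmas \ref{lem:adapt}(a) and \ref{lem:alg}(a), after stabilizing there is $\tau_1\in D_j(H^*)$ with $s_*\iota_*\tau_1=-\bar\delta(L)$. Realize $\tau_1$ by Lemma \ref{lem:real}. By Lemma \ref{lem:adapt}(d), the resulting derivative $L'$ is $j$-adapted and has $\bar\delta(L')=0$. Hence $\iota_*\mu_j(L')=0$ by Lemma \ref{lem:adapt}(b).

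By Lemma \ref{lem:alg}(b), after stabilizing again there is $\tau_2$ with $\iota_*\tau_2=0$ and $\theta\tau_2=-\mu_j(L')$. Realizing $\tau_2$ gives a $j$-adapted derivative $L''$. It has $\mu_j(L'')=0$ by Proposition \ref{prop:var}, and $\bar\delta(L'')=0$ by Lemma \ref{lem:adapt}(d). Lemma \ref{lem:adapt}(c) completes the step.

Conversely, suppose that the invariants of $L$ of length at most $k$ vanish, and let $\Phi$ be the free group on the meridians of $L$. The longitudes lie in $\pi(L)_k$, so there is a map
\[
\rho\colon\pi_1X\to\pi_1M_L\to\Phi/\Phi_k
\]
which kills the $b_i^\pm$ and induces $q$. Choose $w_i^\pm\in\Phi$ representing $\rho(a_i^\pm)$, and put
\[
\Gamma=\langle\,\Phi,\ t\mid tw_i^-t^{-1}=w_i^+,\ 1\le i\le g\,\rangle,\qquad\Gamma'=[\Gamma,\Gamma].
\]
By \eqref{eq:s}, $H_1(\Gamma)=\Z$ and $\Phi$ maps into $\Gamma'$. The second and first homology of the infinite cyclic cover of the presentation complex are the kernel and cokernel of $ts-(s-1)$ on $\Z[t^{\pm1}]\otimes H^*$. This map is injective, since its determinant is $1$ at $t=1$. Hence $H_2(\Gamma')=0$ and $H_1(\Gamma')=Q$. By Lemma \ref{lem:free}, $G=\Gamma'/\Gamma'_k$ satisfies (ii).

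The group $\pi$ is generated by $\pi_1X$ and $t$, subject to $ty^-t^{-1}=y^+$ for $y\in\pi_1F$ and to $\prod[a_i^-,b_i^-]=1$. So $\rho$ extends to $\pi\to\Gamma/\Gamma'_k$. The restriction $\phi\colon\pi'\to G$ induces the quotient map $\cA\to Q$, and it is therefore onto, because $G$ is nilpotent. Finally $\phi$ kills $L$, so the map $\widehat F\to K(G,1)$ extends over a handlebody. This gives (iii).
\end{proof}

\begin{corollary}\label{cor:ribbon}
Suppose that $K$ is $\Z[\Z]$-homology ribbon, or that $K$ is algebraically slice and its Alexander polynomial has degree at most two. Then for every $k$, $K$ has a derivative whose Milnor invariants of length at most $k$ vanish.
\end{corollary}

\begin{proof}
In the second case $Q$ has rank at most one for any lagrangian. Then $\cL_j(Q)=0$ for $j\ge2$ and $H_2(Q)=0$, so $G=Q$ is a lift of every order.

In the first case, let $W$ be the disk exterior and $\widetilde W$ its infinite cyclic cover. The kernel $P$ of $\cA\otimes\Q\to H_1(\widetilde W;\Q)$ is a lagrangian \cite[Theorem 4.4]{COT03}. Let $\mathbb K$ be any field. With coefficients in $\mathbb K[t^{\pm1}]$, the homology modules of $W$ and $M_K$ are torsion \cite{Mil68}. So $H_2(W,M_K)$ is torsion, and $H_1(W,M_K)=0$ by hypothesis. Duality and universal coefficients give $H_2(\widetilde W;\mathbb K)=0$.

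Taking the finite prime fields shows that $H_1(\widetilde W)$ is torsion-free. As it is a quotient of $\cA$ with rational kernel $P$, it equals $Q$. Taking $\mathbb K=\Q$ shows that $\Gamma'=\pi_1\widetilde W$ has $H_2(\Gamma';\Q)=0$. By Lemma \ref{lem:free}, the map $\pi'\to\Gamma'/\Gamma'_k$ is a lift of order $k$. Now apply Theorem \ref{thm:all}.
\end{proof}

Under a mild hypothesis, the criterion can be checked on a single derivative.

\begin{corollary}\label{cor:crit}
Suppose that $1-t_*$ is injective on $D_j(Q)$ for $3\le j<k$. Let $L$ be a derivative representing $P$ whose Milnor invariants of length less than $k$ vanish. Then some derivative representing $P$ has vanishing invariants of length at most $k$ if and only if $\iota_*\mu_k(L)\in(1-t_*)D_k(Q)$.
\end{corollary}

\begin{proof}
Sufficiency is Proposition \ref{prop:stable} with $\nu=0$. For necessity, Theorem \ref{thm:all} provides a lift of order $k$. If $L$ is $j$-adapted with $j<k$, then $\mu_j(L)=0$. So $\bar\delta(L)=0$ by Lemma \ref{lem:adapt}(a),(b) and injectivity, and $L$ is $(j+1)$-adapted by Lemma \ref{lem:adapt}(c). Hence $L$ is $k$-adapted, and Lemma \ref{lem:adapt}(a),(b) gives the conclusion.
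\end{proof}

\begin{corollary}\label{cor:ex}
For every $k\ge3$ there is a knot which has a derivative with vanishing Milnor invariants of length less than $k$, but all of whose derivatives, on all Seifert surfaces, have a nonzero Milnor invariant of length at most $k$.
\end{corollary}

\begin{proof}
Let $r$ be a prime dividing $2^k-1$, let $C$ be the companion matrix of $x^k-2$, and put $B=2\Id+r(2\Id+C)$. The characteristic polynomial of $B$ is irreducible, and its roots have real part greater than $2$.

Let $J$ be a $k$-component link with vanishing invariants of length less than $k$ and with $\bar\mu_J(12\cdots k)=\pm1$, such as an iterated Bing double of the Hopf link. Take a disk-band surface of genus $k$ in which the $a$-curves and the $b$-curves each form a zero-framed copy of $J$. Crossing changes between $a$-bands and $b$-bands preserve both links, so we may arrange that the Seifert matrix is
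\[
\begin{pmatrix}0&B\\ B^{\top}-\Id&0\end{pmatrix}.
\]
Let $K$ be the boundary. Both copies of $J$ are derivatives. For the $b$-curves $s$ has matrix $B$, and for the $a$-curves it has matrix $\Id-B$, up to transposition. The rational Alexander module is a sum of two non-isomorphic simple modules. So it has exactly two lagrangians, and these two derivatives represent them.

Fix either derivative $L$. The eigenvalues of $t=(s-1)/s$ on $Q\otimes\mathbb C$ all have modulus less than $1$, or all have modulus greater than $1$. Hence $1-t_*$ is injective on every $D_j(Q)$. Modulo $r$, the map $s$ is the scalar $2$ or $-1$. Thus $Q/rQ=H^*/rH^*$, and $t$ acts on this group as $2^{\mp1}$. It follows that $t_*$ is the identity on $(Q/rQ)^{\otimes k}$, so the natural map $D_k(Q)\to(Q/rQ)^{\otimes k}$ kills $(1-t_*)D_k(Q)$. It does not kill $\iota_*\mu_k(L)$, which has a coordinate equal to $\pm1$. Corollary \ref{cor:crit} now applies to both lagrangians.
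\end{proof}

\begin{remark}
We close by noting what is not proved here.
\begin{enumerate}
\item The genus of the surface constructed for Corollary \ref{cor:ribbon} grows with $k$. We do not know whether a single derivative can have all its Milnor invariants zero.
\item For $k\ge4$, Proposition \ref{prop:var} holds on a fixed surface, but our realization result uses stabilization. So we do not determine the set of values of $\mu_k$ on a fixed surface.
\item By Theorem \ref{thm:psi}, a slice knot has a derivative with vanishing triple linking numbers exactly when $\psi(K,P)=0$ for some $P$. Whether this holds for every slice knot is a question raised in \cite{PP22}, and we do not settle it.
\end{enumerate}
\end{remark}

\begin{thebibliography}{DMOP19}

\bibitem[CG83]{CG83} A. Casson and C. McA. Gordon, \emph{A loop theorem for duality spaces and fibred ribbon knots}, Invent. Math. 74 (1983), 119--137.

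\bibitem[Coc90]{Coc90} T. Cochran, \emph{Derivatives of links: Milnor's concordance invariants and Massey's products}, Mem. Amer. Math. Soc. 84 (1990), no. 427.

\bibitem[CHL10]{CHL10} T. Cochran, S. Harvey and C. Leidy, \emph{Derivatives of knots and second-order signatures}, Algebr. Geom. Topol. 10 (2010), 739--787.

\bibitem[COT03]{COT03} T. Cochran, K. Orr and P. Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. 157 (2003), 433--519.

\bibitem[DMOP19]{DMOP19} C. Davis, T. Martin, C. Otto and J. Park, \emph{Every genus one algebraically slice knot is 1-solvable}, Trans. Amer. Math. Soc. 372 (2019); arXiv:1606.00479.

\bibitem[FR26]{FR26} Q. Faes and R. Riba, \emph{Image of the third Johnson homomorphism}, arXiv:2608.21956.

\bibitem[GL05]{GL05} S. Garoufalidis and J. Levine, \emph{Tree-level invariants of three-manifolds, Massey products and the Johnson homomorphism}, Proc. Sympos. Pure Math. 73 (2005), 173--203.

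\bibitem[Joh80]{Joh80} D. Johnson, \emph{An abelian quotient of the mapping class group $\mathcal I_g$}, Math. Ann. 249 (1980), 225--242.

\bibitem[KK14]{KK14} N. Kawazumi and Y. Kuno, \emph{The logarithms of Dehn twists}, Quantum Topol. 5 (2014), 347--423.

\bibitem[Lev01]{Lev01} J. Levine, \emph{Homology cylinders: an enlargement of the mapping class group}, Algebr. Geom. Topol. 1 (2001), 243--270.

\bibitem[Lev06]{Lev06} J. Levine, \emph{Labeled binary planar trees and quasi-Lie algebras}, Algebr. Geom. Topol. 6 (2006), 935--948.

\bibitem[MZ20]{MZ20} M. Miller and A. Zupan, \emph{Equivalent characterizations of handle-ribbon knots}, arXiv:2005.11243.

\bibitem[Mil57]{Mil57} J. Milnor, \emph{Isotopy of links}, in Algebraic Geometry and Topology, Princeton Univ. Press, 1957, 280--306.

\bibitem[Mil68]{Mil68} J. Milnor, \emph{Infinite cyclic coverings}, in Conference on the Topology of Manifolds, Prindle, Weber \& Schmidt, 1968, 115--133.

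\bibitem[Mor93]{Mor93} S. Morita, \emph{Abelian quotients of subgroups of the mapping class group of surfaces}, Duke Math. J. 70 (1993), 699--726.

\bibitem[Orr89]{Orr89} K. Orr, \emph{Homotopy invariants of links}, Invent. Math. 95 (1989), 379--394.

\bibitem[Par16]{Par16} J. Park, \emph{Milnor's triple linking numbers and derivatives of genus three knots}, arXiv:1603.09163.

\bibitem[PP22]{PP22} J. Park and M. Powell, \emph{A ribbon obstruction and derivatives of knots}, Israel J. Math. 250 (2022). Theorem numbers refer to arXiv:1802.00582.

\bibitem[Sta65]{Sta65} J. Stallings, \emph{Homology and central series of groups}, J. Algebra 2 (1965), 170--181.

\end{thebibliography}

\end{document}
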